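\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\red}{\mathsf{Red}}
\newcommand{\PD}{\mathsf{PD}}
\newcommand{\slope}{\mathsf{slope}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Reach}{\mathsf{Reach}}

\begin{document}

\pagestyle{plain}

\title{Bisimilarity of Petri Nets with a Fixed Normed BPA Process is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
\noindent
A Petri net can be checked for bisimilarity with any finite-state
system. We show that this fails for one of the simplest infinite-state
specifications, the normed BPA process given by $X\trans{a}XX$ and
$X\trans{a}\eps$. It is also undecidable whether a net is bisimilar to
\emph{some} pushdown process, or to some PA process. For nets without
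synchronization (BPP) the answer is positive even with silent actions:
branching bisimilarity with a normed BPA process is decidable.
\end{abstract}

\section{Introduction}

Equivalence checking compares an implementation with a specification,
and the specification is often the much simpler of the two. Yet most
results on bisimilarity of infinite-state systems compare two processes
of the same class, or a process with a finite-state system
(see the overview~\cite{Srba}). This paper studies mixed comparisons,
where the specification is a normed BPA process and the implementation
is concurrent.

Basic Process Algebra (BPA) and Basic Parallel Processes (BPP) are the
sequential and the commutative reading of a context-free grammar; BPP
can also be seen as Petri nets without synchronization. Strong
bisimilarity is decidable in both classes~\cite{CHS,CHM}, and for
pushdown processes~\cite{Sen}. It is also decidable between a BPA and a
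BPP process. This was shown for normed processes in~\cite{CKK} and in
general in~\cite{JKM}; the normed case is polynomial~\cite{JKS}.

With silent actions, branching bisimilarity~\cite{GW} was proved
decidable for normed BPP by Czerwi\'nski, Hofman and Lasota~\cite{CHL},
and for normed BPA by Fu~\cite{Fu}. Czerwi\'nski and
Jan\v{c}ar~\cite{CJ} introduced relative prime decompositions and placed
the latter problem in NEXPTIME; it is now known to be
EXPTIME-complete~\cite{HH,HY}. The two decidability results cannot be
combined by passing to normed PA, their natural common superclass, since
the problem is undecidable there~\cite{YFHHT}. We know of no published
result on the mixed problem.

For Petri nets already strong bisimilarity is undecidable~\cite{Jan95}.
That proof needs two nets, both simulating the same counter machine. The
problem becomes decidable when one side is finite-state~\cite{JEM} or is
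a deterministic net~\cite{Jan95}. One can also decide whether a net is
bisimilar to some finite-state system~\cite{JEM}. As far as we know, it
has not been determined whether a net can be checked against a BPA, BPP,
one-counter, or pushdown process.

\textbf{Our contribution} answers all four questions negatively. We use
one fixed specification, which has one variable and one action and
belongs to each of these classes. Such a specification cannot help to
simulate a machine. It only says that each step changes the distance to
a deadlock by exactly one, and that both directions are available.

As in the undecidability proofs for inclusion of reachability
sets (Rabin; see~\cite{Hack}) and for weak bisimilarity with a finite
system~\cite{JEM}, one part of our net generates numbers and another
part has to verify them. The obstacle is that strong bisimilarity sees
every step of the verification, including its wrong choices. We overcome
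this by making the verifying part \emph{reversible}. It then behaves
like the specification whatever it computes. A failed verification only
increases the distance to a deadlock, and this increase is exposed by
the single step that enters the verifying part.

The same construction shows that the regularity test of~\cite{JEM} has no
analogue for these infinite-state classes: one cannot decide whether a
net is bisimilar to some pushdown, one-counter, BPA, BPP, or PA process.

On the positive side, we prove that branching bisimilarity between an
arbitrary BPP process and a normed BPA process is decidable. The
decompositions of~\cite{CJ} show that the branching quotient of the BPA
process is tree-like. This forces the quotient of any equivalent BPP
process to be a one-counter system. A one-counter intermediate was used
for strong bisimilarity in~\cite{JKM}, and Presburger-definable
bisimulations were used as certificates in~\cite{Esp}.

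\emph{Remark.}
Our results concern mixed comparisons only; they add nothing about
comparing two BPA processes. The decision procedure comes without a
complexity bound. The nets in our reduction have ten counters, and we do
not know the least number for which undecidability holds.

\emph{Structure of the paper.}
Section~\ref{sec:prelim} gives the definitions and states the theorems.
Section~\ref{sec:checker} constructs the reversible checker, and
Section~\ref{sec:reduction} uses it to prove the two undecidability
results. Section~\ref{sec:quot} describes the branching quotients of
normed BPA and BPP processes. Section~\ref{sec:algor} turns this
description into a decision procedure.

\section{Preliminaries, and statements of results}\label{sec:prelim}

\subsubsection*{Labelled transition systems.}
A \emph{labelled transition system} (LTS) has a set of states, also
called \emph{processes}, and transitions $s\trans{a}t$ labelled from a
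finite set of actions. The action $\tau$ is \emph{silent}, and the
others are \emph{visible}. We write $s\Rightarrow t$ if a possibly empty
sequence of $\tau$-transitions leads from $s$ to $t$. A state with no
outgoing transition is \emph{dead}. Processes of two LTSs are compared
in their disjoint union.

\subsubsection*{Strong and branching bisimilarity.}
Let $\mathcal{B}$ be a symmetric relation on states. It is a
\emph{strong bisimulation} if $(s,t)\in\mathcal{B}$ and $s\trans{a}s'$
imply $t\trans{a}t'$ for some $t'$ with $(s',t')\in\mathcal{B}$; here
$\tau$ is treated as any other action. It is a \emph{branching
bisimulation} if $(s,t)\in\mathcal{B}$ and $s\trans{a}s'$ imply that
\begin{itemize}
\item $a=\tau$ and $(s',t)\in\mathcal{B}$, or
\item $t\Rightarrow t_1\trans{a}t_2$ where
$(s,t_1),(s',t_2)\in\mathcal{B}$.
\end{itemize}
The largest such relations are \emph{strong bisimilarity} $\simeq$ and
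\emph{branching bisimilarity} $\sim$. Both are equivalences, and
$s\simeq t$ implies $s\sim t$. If $\tau$ does not occur, they coincide
with each other and with weak bisimilarity. We use the \emph{stuttering
property}~\cite{GW}: if $s\Rightarrow t\Rightarrow s'$ and $s\sim s'$,
then $t\sim s$.

\subsubsection*{BPA, BPP, PA, and pushdown processes.}
Consider a finite set $V$ of \emph{variables} and a finite set of
\emph{rules} $A\trans{a}\alpha$, where $A\in V$ and $\alpha\in V^*$.
Read as a \emph{BPA system}, the rules induce the transitions
$A\beta\trans{a}\alpha\beta$ on $V^*$. Read as a \emph{BPP system}, they
induce the transitions $A+M\trans{a}\alpha+M$ on \emph{markings}
$M\in\N^V$, where words are taken as multisets. The system is
\emph{normed} if each variable can reach the empty word.

In a \emph{PA system}, states and right-hand sides are terms built from
variables by sequential and parallel composition; as usual, each
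variable has at least one rule. A \emph{pushdown system} has finitely
many control states and rules $rA\trans{a}r'\alpha$, which induce
$rA\beta\trans{a}r'\alpha\beta$.

\subsubsection*{Petri nets.}
We present a \emph{net} by finitely many control states, counters
ranging over $\N$, and labelled transitions. A transition has a source
and a target control state. It consumes fixed numbers of tokens from the
counters, and then produces fixed numbers of tokens. A
\emph{configuration} consists of a control state and the counter values.
Adding a place for each control state gives an ordinary labelled Petri
net with the same behaviour.

\subsubsection*{The fixed specification.}
Throughout the paper, $X$ is the variable with the rules
\[
X\trans{a}XX \qquad\text{and}\qquad X\trans{a}\eps .
\]
Thus $X^0=\eps$ is dead, and for $n\geq 1$ the successors of $X^n$ are
$X^{n-1}$ and $X^{n+1}$. The BPA and BPP readings agree, and both are
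normed. The same LTS is generated by a net with one counter.

\subsubsection*{Results.}

\begin{theorem}\label{th:fixed}
It is undecidable ($\Pi^0_1$-complete) whether a given configuration of
a given net is strongly bisimilar to $X$. This holds for nets with ten
counters and the single action $a$, and hence also for branching and weak
bisimilarity.
\end{theorem}

\begin{theorem}\label{th:some}
Let $\mathcal{C}$ be any class of processes that contains $X$, and each
of whose members is a pushdown process or a PA process. It is
undecidable whether a given configuration of a given net is strongly
bisimilar to some member of $\mathcal{C}$.
\end{theorem}

\begin{theorem}\label{th:bpp}
It is decidable whether a given BPP process, normed or not, is branching
bisimilar to a given normed BPA process.
\end{theorem}

\subsubsection*{Norm.}
The \emph{norm} $\norm{s}\in\N\cup\{\infty\}$ of a state is the length
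of a shortest path from $s$ to a dead state. For normed BPA and BPP this
is the usual norm. Strongly bisimilar states have equal norms. One step
lowers the norm by at most one, but in a net it can raise the norm
arbitrarily.

\section{Smooth states, and a reversible checker}\label{sec:checker}

In this section and the next, all transitions of our nets are labelled
by $a$.

\subsubsection*{Smooth states.}
A state $s$ is \emph{smooth} if it is dead, or if $\norm{s}$ is finite
and the set of norms of its successors is exactly
$\{\norm{s}-1,\norm{s}+1\}$.

\begin{proposition}\label{prop:smooth}
In an LTS with the single action $a$, we have $s\simeq X^n$ iff
$\norm{s}=n$ and all states reachable from $s$ are smooth.
\end{proposition}

\begin{proof}
Each $X^m$ is smooth and has norm $m$, and $\simeq$ preserves norms and
smoothness. This gives the ``only-if'' direction. Conversely, the pairs
$(t,X^{\norm{t}})$ with $t$ reachable from $s$, together with their
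mirror images, form a strong bisimulation.
\qed
\end{proof}

\subsubsection*{The checker.}
The \emph{checker} has control states $K_1,K_2$ and counters
$p,q,c,y,z,u$. We use the name of a counter also for its value. The
\emph{forward} transitions are as follows.
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
 & \text{control} & \text{consumes} & \text{produces}\\
\hline
\text{paying} & K_1\to K_1 & p,\ y,\ 3z & q\\
\text{paying} & K_2\to K_2 & q,\ y,\ 3z & p\\
\text{turning} & K_1\to K_2,\ K_2\to K_1 & c,\ z & \\
\text{plain} & K_1\to K_1,\ K_2\to K_2 & z &
\end{array}
\]
For each forward transition there is a \emph{backward} transition, its
exact reverse with the extra requirement $z\geq 1$. (Such a requirement
is implemented by consuming a token and giving it back.) Forward and
backward transitions are called \emph{main}. In both control states
there are also \emph{auxiliary} loops. One decrements $u$, and two others
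increment $u$, requiring $z\geq 1$ and $u\geq 1$, respectively.

Informally, the checker wants to empty $z$ quickly, and paying steps are
shortcuts. Going forward only, it can make at most $(p+q)(c+1)$ of them.

\begin{lemma}\label{lem:allsmooth}
Every configuration of the checker is smooth.
\end{lemma}

\begin{proof}
A configuration $C$ is dead iff $z=u=0$. Let $n(C)$ be the least number
of main steps leading from $C$ to a configuration with $z=0$. This
number is finite and does not depend on $u$. Main steps do not change
$u$, and auxiliary steps change only $u$, so $\norm{C}=n(C)+u$.

Hence auxiliary steps change the norm by exactly one, and each non-dead
$C$ has a successor of norm $\norm{C}+1$. It has a successor of norm
$\norm{C}-1$ by the definition of the norm.

It remains to consider a main step from $C$ to $C'$; here $z\geq 1$ in
$C$. If $z=0$ in $C'$, then $n(C)=1$ and $n(C')=0$. Otherwise a main step
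leads back from $C'$ to $C$, so $|n(C)-n(C')|\leq 1$. Every main step
changes $z$ by an odd number. Thus $n(C)$ and $n(C')$ have different
parities, and they differ by exactly one.
\qed
\end{proof}

The behaviour of the checker is therefore determined by its norm. The
next lemma shows that this norm detects whether $y\leq p(c+1)$.

\begin{lemma}\label{lem:estimate}
Let $C$ have control state $K_1$ and satisfy $q=u=0$ and $z\geq 3y+c$.
Put $\delta=\max\{0,\;y-p(c+1)\}$. Then
\[
\frac{2\delta}{2p+1}\;\leq\;\norm{C}-(z-2y)\;\leq\;2\delta .
\]
\end{lemma}

\begin{proof}
For the upper bound, move the $p$ tokens back and forth between $p$ and
$q$, making $y-\delta$ paying steps and at most $c$ turning steps. There
are enough tokens in $z$ for this. Then empty $z$ by plain steps. The
resulting path has length $z-2(y-\delta)$.

For the lower bound, take a shortest path from $C$ to a dead
configuration. It consists of main steps, say $f$ forward and $b$
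backward ones. Let $y'$ be the final value of $y$. Each forward step
lowers the quantity $z-2y$ by one, and each backward step raises it by
one. Hence $f-b=z-2y+2y'$, and
\begin{equation}\label{eq:length}
\norm{C}=f+b=(z-2y)+2(y'+b).
\end{equation}
A forward turn decrements $c$ and a backward turn increments it, so the
control state changes at most $c+2b$ times. While the control stays in
$K_1$, the counters $y$ and $p$ change in lockstep; in $K_2$ so do $y$
and $q$. The sum of the counters $p$ and $q$ is constant. So each stay
lowers $y$ by at most the initial value $p$, and
$y-y'\leq p(c+2b+1)$. This gives
$\delta\leq y'+2pb\leq(2p+1)(y'+b)$, and~(\ref{eq:length}) finishes the
proof.
\qed
\end{proof}

\section{The reduction}\label{sec:reduction}

We fix a deterministic Minsky machine $\mathcal{M}$ with counters
$x_1,x_2$, started with zero values. An instruction increments a counter,
or branches (with a \emph{zero branch} and a \emph{decrement branch}),
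or halts. We assume that $\mathcal{M}$ empties its counters before
halting. Whether $\mathcal{M}$ halts is $\Sigma^0_1$-complete.

We extend the checker to a net $\mathcal{N}$ with four more counters
$x_1,x_2,x_3,d$. It will be able to enter the checker with $y>p(c+1)$
iff $\mathcal{M}$ halts.

\subsubsection*{Tests.}
Zero branches are simulated by counting transfers of tokens. This
technique comes from lower bounds for the reachability
problem~\cite{CLLLM}; we use it in the form of~\cite{CO}.

Let $\{i,j\}=\{1,2\}$. A \emph{test of $x_i$} is a chain of four fresh
control states, each with a loop. In the order of the chain, the loops
move one token
\[
\text{from $x_j$ to $x_i$},\qquad \text{from $x_3$ to $x_j$},\qquad
\text{from $x_j$ to $x_3$},\qquad \text{from $x_i$ to $x_j$}.
\]
Each execution of these loops increments $y$. The transition entering the
chain increments $c$, and so does the transition leaving it.

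\begin{proposition}\label{prop:test}
Suppose $x_1+x_2+x_3=p$. A pass through a test of $x_i$ raises $c$ by
$2$, and $y$ by at most $2p$. A pass raising $y$ by exactly $2p$, called
\emph{full}, is possible iff $x_i=0$ at its start. A full pass restores
the values of $x_1,x_2,x_3$.
\end{proposition}

\begin{proof}
Let $e,f,h$ be the initial values of $x_i,x_j,x_3$. The loops can be
executed $n_1,n_2,n_3,n_4$ times iff
\[
n_1\leq f,\qquad n_2\leq h,\qquad n_3\leq f-n_1+n_2,\qquad n_4\leq e+n_1 .
\]
The total is thus at most $e+2f+2h=2p-e$. It equals $2p$ precisely when
$e=0$, $n_1=n_4=f$ and $n_2=n_3=h$, and then the initial values are
restored.
\qed
\end{proof}

\subsubsection*{The generator.}
The \emph{generator} has control states $G_0$ and $G$, a state for each
instruction of $\mathcal{M}$, and the states needed for tests. Its
\emph{working transitions} are the following.
\begin{enumerate}
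\item A loop in $G_0$ increments $x_3$, $p$ and $y$. Another transition
leads from $G_0$ to $G$.
\item From $G$, a test of $x_1$ followed by a test of $x_2$ leads to the
first instruction of $\mathcal{M}$.
\item An increment of $x_i$ moves a token from $x_3$ to $x_i$. A
decrement branch moves a token from $x_i$ to $x_3$. A zero branch is a
test of $x_i$. In each case the control passes to the next instruction,
as in $\mathc{M}$.
\item From the halting instruction a transition leads to $G$,
incrementing $y$.
\item The \emph{switch} leads from $G$ to the checker state $K_1$.
\item Each generator state has an \emph{idle} loop.
\end{enumerate}
In addition to these effects, every working transition increments $d$.
It also adds $3$ to $z$ if it increments $y$, and $1$ otherwise.

Finally, each generator state has an \emph{exit} transition to a new
control state $E$, which decrements $d$. In $E$ one loop decrements $d$,
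and another increments $d$, requiring $d\geq 1$. So a configuration with
control state $E$ is strongly bisimilar to $X^d$.

The initial configuration $C_0$ has control state $G_0$ and $d=z=1$; the
other counters are zero. A working transition raises $y+c$ by at most
one. Hence every configuration reached from $C_0$ by working transitions
satisfies
\begin{equation}\label{eq:inv}
q=u=0,\qquad x_1+x_2+x_3=p,\qquad z=d+2y,\qquad d>y+c .
\end{equation}
In particular $d\geq 1$ and $z\geq 3y+c$.

A \emph{round} is a path that leaves $G$ by item~2 and ends with the next
return to $G$. For a configuration with control state $G$ we call
$y-p(c+1)$ its \emph{surplus}. The surplus is zero when $G$ is first
reached, and $p$ is constant in the generator from then on.

\begin{lemma}\label{lem:rounds}
\hfill\\
(1) A round raises the surplus by at most one. If it does raise the
surplus, then it has at least $4p$ steps, and $\mathcal{M}$ halts.
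\\
(2) If $\mathcal{M}$ halts, then for each sufficiently large $p$ there is
a round that raises the surplus, and starts and ends with
$(x_1,x_2,x_3)=(0,0,p)$.
\end{lemma}

\begin{proof}
By Prop.~\ref{prop:test}, a full pass through a test keeps $y-p(c+1)$
unchanged, and any other pass lowers it. The last step of a round raises
it by one. So a round raises the surplus iff all its passes are full.

In such a round, the first two passes take at least $4p$ steps and
guarantee $x_1=x_2=0$. Afterwards a zero branch is taken only when the
counter is zero, and a decrement branch only when it is positive. The
round thus follows the computation of $\mathcal{M}$ to the halting
instruction. This proves~(1).

For~(2), let $p$ bound $x_1+x_2$ in the halting computation, and follow
that computation with full passes.
\qed
\end{proof}

\begin{lemma}\label{lem:gennorm}
Let $C$ be reachable from $C_0$ and have a generator control state. Then
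$\norm{C}=d$. The exit leads from $C$ to norm $d-1$, and each working
transition other than the switch leads to norm $d+1$. The switch leads to
norm $d+1+e$, where
\[
\frac{2\delta}{2p+1}\leq e\leq 2\delta
\]
and $\delta$ is the maximum of $0$ and the surplus of $C$.
\end{lemma}

\begin{proof}
The claim on the exit is clear. By~(\ref{eq:inv}), the target of the
switch satisfies the assumptions of Lemma~\ref{lem:estimate}, with
$z-2y=d+1$. This gives the claim on the switch.

Generator configurations are not dead. A path from $C$ to a dead
configuration thus makes some steps inside the generator, each raising
$d$, and then takes an exit or the switch. Its length is therefore at
least $d$, and exiting at once achieves $d$. So $\norm{C}=d$. The same
holds for the successors of $C$ inside the generator, whose counter $d$
is larger by one.
\qed
\end{proof}

\subsubsection*{Proof of Theorem~\ref{th:fixed}.}
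Suppose that $\mathcal{M}$ does not halt. By Lemma~\ref{lem:rounds}(1)
the surplus is never positive. By Lemma~\ref{lem:gennorm} all reachable
generator configurations are then smooth, since the exit and the idle
loop are always enabled. Configurations with control state $E$ are smooth,
and so are those of the checker (Lemma~\ref{lem:allsmooth}). As
$\norm{C_0}=1$, Prop.~\ref{prop:smooth} gives $C_0\simeq X$.

If $\mathcal{M}$ halts, then a configuration with positive surplus is
reachable, by Lemma~\ref{lem:rounds}(2). There the switch raises the norm
by more than one, so $C_0\not\simeq X$.

The problem is thus $\Pi^0_1$-hard. It lies in $\Pi^0_1$ because both
LTSs are finitely branching, so that non-bisimilarity shows at a finite
depth.
\qed

\subsubsection*{Slopes.}
For Theorem~\ref{th:some} we measure how fast the jumps of the norm can
grow. Let $s$ be a state of a finitely branching LTS such that all states
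reachable from $s$ have finite norms. Let $J_s(t)$ be the maximum of $0$
and the numbers $\norm{s''}-\norm{s'}$, where $s'$ is reachable from $s$
in at most $t$ steps and $s''$ is a successor of $s'$. We put
\[
\slope(s)=\limsup_{t\to\infty}\frac{J_s(t)}{t}.
\]
Strongly bisimilar states have the same slope.

\begin{lemma}\label{lem:slopes}
In a PA system or a pushdown system, the slope takes only finitely many
values.
\end{lemma}

\begin{proof}
The norm of a PA term is the sum of the norms of its variable
occurrences. So $J_s$ is bounded by the largest finite norm of a
right-hand side, and every slope is zero.

Consider a pushdown system. For a set $F$ of control states, let
$\norm{r\beta}_F$ be the length of a shortest path from $r\beta$ that
ends in a dead configuration with nonempty stack, or in some $r'\eps$
with $r'\in F$. For a stack $\gamma$ put
$F(\gamma)=\{r\mid\norm{r\gamma}<\infty\}$. Then $\norm{r\beta\gamma}$
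and $\norm{r\beta}_{F(\gamma)}$ are both infinite, or differ by at most a
constant that depends only on $\gamma$. Let $\sigma(r,A,F)$ be defined as
$\slope(rA)$ is, but with $\norm{\cdot}_F$ in place of the norm.

Let $s$ be a non-dead configuration whose slope is defined. Consider the
configurations $rA\gamma$ reachable from $s$ in which $A\gamma$ is a
suffix of the stack of $s$. There are finitely many of them. Every step
on a path from $s$ belongs to a subpath that starts in one of them and
never reads $\gamma$: take the shortest suffix exposed so far.
Additive constants in the time or in the norm do not affect the limit.
Hence $\slope(s)$ is the maximum of $\sigma(r,A,F(\gamma))$ over these
configurations. There are only finitely many triples $(r,A,F)$.
\qed
\end{proof}

\subsubsection*{Proof of Theorem~\ref{th:some}.}
If $\mathcal{M}$ does not halt, then $C_0\simeq X\in\mathcal{C}$. Suppose
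that $\mathcal{M}$ halts. All configurations reachable from $C_0$ have
finite norms. Let $C_p$ be obtained from $C_0$ by taking the loop of
item~1 exactly $p$ times and then moving to $G$. We claim that for all
large $p$
\[
0<\slope(C_p)\leq\frac{1}{2p}.
\]
Only the switch can raise the norm by more than one. After $t$ steps from
$C_p$ the surplus is at most $t/(4p)$, by Lemma~\ref{lem:rounds}(1). So
Lemma~\ref{lem:gennorm} gives $J_{C_p}(t)\leq 1+t/(2p)$. On the other
hand, let $\ell$ be the length of the round from
Lemma~\ref{lem:rounds}(2). Repeating it $m$ times gives
$J_{C_p}(m\ell)\geq 2m/(2p+1)$. This proves the claim.

The configurations reachable from $C_0$ thus have infinitely many
different slopes. By Lemma~\ref{lem:slopes}, $C_0$ is not strongly
bisimilar to any pushdown or PA process.
\qed

\section{Branching quotients}\label{sec:quot}

We now turn to Theorem~\ref{th:bpp}, and fix a normed BPA process
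$\alpha_0$ and a BPP marking $M_0$.

\subsubsection*{Quotients.}
The \emph{quotient} of an LTS has the $\sim$-classes $[s]$ as states.
Each transition $s\trans{a}t$ induces $[s]\trans{a}[t]$, except when
$a=\tau$ and $s\sim t$; such transitions are called \emph{inert}. The
following standard facts are direct consequences of the definition and of
the stuttering property.
\begin{enumerate}
\item[(Q1)] If $W\subseteq[s]$ is nonempty and closed under inert
transitions, then each transition leaving $[s]$ is induced by a
transition from a member of $W$.
\item[(Q2)] For processes of two LTSs, $s\sim t$ iff $[s]\simeq[t]$. In
this case the parts of the two quotients reachable from $[s]$ and $[t]$
are isomorphic.
\end{enumerate}

\textbf{Convention.}
A variable is \emph{silent} if it can never perform a visible action. In
normed BPA and in BPP, silent variables can be recognized and deleted
without changing $\sim$-classes, so we assume that there are none. Then
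the empty process is alone in its class.

If $M_0\sim\alpha_0$, then every marking reachable from $M_0$ can reach
the empty marking. So we answer negatively if a variable occurring in a
reachable marking cannot be erased. Otherwise we delete the variables
that never occur. From now on \emph{the BPP system is normed}.

\subsubsection*{The quotient of a normed BPA process.}
For a word $\gamma$ put $\red(\gamma)=\{A\mid A\gamma\sim\gamma\}$; below
$R$ ranges over the sets of this form. We use the following results of
Czerwi\'nski and Jan\v{c}ar~\cite{CJ}, which build on~\cite{Fu}
(see also~\cite{Jan17}).
\begin{enumerate}
\item[(B1)] The relation $\sim$ is a decidable congruence on $V^*$.
\item[(B2)] Whether $\alpha\gamma\sim\beta\gamma$ depends only on
$\alpha$, $\beta$ and $R=\red(\gamma)$; we then write
$\alpha\sim_R\beta$. Hence $\red(A\gamma)$ depends only on $A$ and $R$,
and we denote it by $\red(A,R)$.
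\item[(B3)] For each $R$ one can choose a set of \emph{$R$-primes} in
$V\setminus R$ such that every word $\alpha$ is $\sim_R$-equivalent to
exactly one \emph{$R$-prime form} $\PD_R(\alpha)$. An $R$-prime form is
$\eps$, or $\beta A$ where $A$ is an $R$-prime and $\beta$ is a
$\red(A,R)$-prime form.
\item[(B4)] If $A\sim_R\beta\delta$, then $|\PD_R(\delta)|\leq\norm{A}$.
\end{enumerate}
Fact (B4) holds since the length of a prime form is bounded by its
class-change norm relative to $R$. That norm is preserved by $\sim_R$,
does not grow when passing to a suffix, and is at most the ordinary norm.

All these objects are computable by (B1). The sets $R$ are generated from
$\red(\eps)=\emptyset$ by (B2), and the primes are found by inspecting
words of length at most $\max_A\norm{A}$.

\begin{proposition}\label{prop:bpaquot}
One can compute a BPA system $\mathcal{S}$ and its process $\alpha'_0$
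such that the part of $\mathcal{S}$ reachable from $\alpha'_0$ is
isomorphic to the part of the quotient reachable from $[\alpha_0]$.
\end{proposition}

\begin{proof}
For an $R$-prime $A$, let $O_R(A)$ be the set of all pairs
$(a,\PD_R(\eta\delta))$ such that $B\trans{a}\eta$ is a rule,
$|\delta|\leq\norm{A}$, and $B\delta\sim_R A$; we omit the pair
$(\tau,A)$. This set is finite and computable.

Let $\red(\gamma)=R$. We claim that the transitions leaving $[A\gamma]$
are exactly $[A\gamma]\trans{a}[\beta\gamma]$ for $(a,\beta)\in O_R(A)$.
These are clearly transitions of the quotient. Conversely, let $W$ consist
of the members of $[A\gamma]$ that have the suffix $\gamma$. As
$A\notin R$, each of them has the form $B\delta\gamma$. So $W$ is closed
under inert transitions, and (Q1) applies. Replacing $\delta$ with
$\PD_R(\delta)$ changes neither the class of $B\delta\gamma$ nor the
classes of its successors. By (B4) we can thus assume
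$|\delta|\leq\norm{A}$, which proves the claim.

The variables of $\mathcal{S}$ are the pairs $(A,R)$ with $A$ an
$R$-prime. For an $R$-prime form $\beta=A_k\cdots A_1$ put
$\beta^R=(A_k,R_{k-1})\cdots(A_1,R_0)$, where $R_0=R$ and
$R_i=\red(A_i,R_{i-1})$. The rules are $(A,R)\trans{a}\beta^R$ for
$(a,\beta)\in O_R(A)$. By the claim and (B3), the map
$[\alpha]\mapsto\PD_\emptyset(\alpha)^\emptyset$ is the required
isomorphism.
\qed
\end{proof}

\begin{remark}
It follows that a net without $\tau$ that is branching bisimilar to a
normed BPA process is strongly bisimilar to a BPA process. So the proof
of Theorem~\ref{th:some} also shows that one cannot decide whether a net
is \emph{branching} bisimilar to some normed BPA process.
\end{remark}

Let $D$ be the number of rules of $\mathcal{S}$. Each state of
$\mathcal{S}$ has at most $D$ outgoing and at most $D$ incoming
transitions.

\subsubsection*{The quotient of a normed BPP process.}
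We use the following known facts.
\begin{enumerate}
\item[(P1)] On a normed BPP system, $\sim$ is a congruence for $+$, and it
is decidable~\cite{CHL}.
\item[(P2)] Reachability and $\Rightarrow$ are effectively
Presburger-definable relations on markings~\cite{Esp}.
\item[(P3)] Every congruence on $\N^k$ is Presburger-definable. Every
Presburger-definable set is a finite disjoint union of sets
$b+\N v_1+\cdots+\N v_m$ with linearly independent periods
$v_i\in\N^k$~\cite{ES,GS}.
\end{enumerate}
We do not need to compute a formula defining $\sim$.

\begin{proposition}\label{prop:absorb}
If $M+N\sim M$, then $M+A\sim M$ for each variable $A$ occurring in $N$.
\end{proposition}

\begin{proof}
The least number of visible actions on a path to the empty marking is
additive, and it is preserved by $\sim$. It is thus zero for each variable
in $N$. So $M+N\Rightarrow M+A\Rightarrow M$, and the stuttering property
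applies.
\qed
\end{proof}

A class of markings can have infinitely many outgoing transitions. The
next lemma is nevertheless sufficient for exploring the quotient.

\begin{lemma}\label{lem:local}
There is an algorithm that, given a marking $M$, either correctly reports
that $[M]$ has more than $D$ outgoing transitions, or lists all of them.
\end{lemma}

\begin{proof}
Compute $R=\{A\mid M+A\sim M\}$. The algorithm maintains a finite set
$F\subseteq[M]$, initially $\{M\}$. By (P1), the set $W=F+\N^R$ is
contained in $[M]$.

Call a transition \emph{basic} if its source is $N$ or $N+A$, where
$N\in F$ and $A\in R$. There are finitely many basic transitions. The
transitions from $W$ are exactly the basic ones with some $L\in\N^R$
added to both sides.

For each basic transition, with label $a$ and target $N'$, consider the
classes $[N'+L]$ for $L\in\N^R$. By (P1) they are the states of a
deterministic automaton over the alphabet $R$, which we can explore. Each
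of them, except possibly $[M]$, is an $a$-successor of $[M]$. So we stop
with the first answer if we find more than $D+1$ of them. Otherwise we
have found them all. By removing loops of the automaton, we see that for
each $L\in\N^R$ there is $L'\leq L$ with at most $D$ tokens and
$N'+L'\sim N'+L$.

Now we look for a basic $\tau$-transition with target $N'$, and for
$L'\in\N^R$ with at most $D$ tokens, such that $N'+L'$ lies in $[M]$ but
not in $W$. If we find one, we add $N'+L'$ to $F$ and repeat. If not, then
$W$ is closed under inert transitions. Indeed, $N'+L\sim M$ implies
$N'+L'\sim M$ for a small $L'\leq L$, hence $N'+L'\in W$ and
$N'+L\in W$. By (Q1) we have then found all transitions leaving $[M]$.

By Prop.~\ref{prop:absorb}, a member of $[M]$ that is componentwise above
a member of $F$ belongs to $W$. So an added marking is never above an
earlier one, and the algorithm terminates by Dickson's lemma.
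\qed
\end{proof}

\section{Two semidecision procedures}\label{sec:algor}

\subsubsection*{Non-bisimilarity.}
We explore the quotient from $[M_0]$ breadth-first, using
Lemma~\ref{lem:local}. If some class is reported to have more than $D$
outgoing transitions, then $M_0\not\sim\alpha_0$ by (Q2). After each level
we also test whether $[M_0]$ and $\alpha'_0$ can be distinguished, in the
sense of strong bisimilarity, within the explored depth.

If no such report ever occurs, both LTSs are finitely branching. Then
$[M_0]\not\simeq\alpha'_0$ shows at a finite depth. By (Q2), the procedure
thus stops iff $M_0\not\sim\alpha_0$.

\subsubsection*{Counter systems.}
A \emph{counter system} has states $(r,n)$, where $r$ ranges over a finite
set and $n\in\N$. It is given by finitely many single transitions and
finitely many families
\[
(r,i+n)\trans{a}(r',j+n)\qquad(n\in\N).
\]
Its states are pushdown processes, with the counter stored in unary on the
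stack. So strong bisimilarity between a state of a counter system and
$\alpha'_0$ is decidable by S\'enizergues's theorem~\cite{Sen}.

We will show that $M_0\sim\alpha_0$ forces the quotient to be a counter
system. The reason is that a tree has no room for many disjoint paths
going in the same direction.

Let $\Delta$ be the set of variables of $\mathcal{S}$. We view $\Delta^*$
as a tree in which $\beta$ is the parent of $A\beta$, and we write $\dist$
for the distance in this tree. A \emph{$K$-ray} is an infinite sequence
$\beta_0,\beta_1,\dots$ of pairwise distinct words with
$\dist(\beta_n,\beta_{n+1})\leq K$ for all $n$. The lengths of these words
tend to infinity, so for each $j$ their suffixes of length $j$ eventually
stabilize. This defines a left-infinite word, the \emph{limit} of the ray.

\begin{proposition}\label{prop:rays}
For a fixed $K$, there is no infinite family of pairwise disjoint $K$-rays
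with the same limit.
\end{proposition}

\begin{proof}
Take $m$ rays of such a family, and a suffix $\gamma$ of their limit that
is longer than their first words. Each of the rays has two consecutive
words of which only the second has the suffix $\gamma$. The tree path
between them passes through $\gamma$, so the ray visits the ball of radius
$K$ around $\gamma$. Hence $m\leq(|\Delta|+2)^K$.
\qed
\end{proof}

Let $\Reach$ be the set of markings reachable from $M_0$.

\begin{lemma}\label{lem:counter}
If $M_0\sim\alpha_0$, then the part of the quotient reachable from $[M_0]$
is isomorphic to a reachable part of a counter system. Moreover, the map
sending $M\in\Reach$ to the image of $[M]$ is Presburger-definable.
\end{lemma}

\begin{proof}
By (Q2) and Prop.~\ref{prop:bpaquot} there is a map
$\Phi\colon\Reach\to\Delta^*$ that induces an isomorphism of the reachable
quotient with the reachable part of $\mathcal{S}$. In particular,
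$\Phi(M)=\Phi(M')$ iff $M\sim M'$.

A BPP step moves $\Phi$ by a bounded distance. As the BPP system is
normed, any token can be erased in a bounded number of steps. So $\Reach$
is downward closed. Passing through the componentwise minimum of two
markings, we get a constant $\kappa$ such that
\begin{equation}\label{eq:lip}
\dist(\Phi(M),\Phi(M'))\leq\kappa\cdot|M-M'|_1
\qquad\text{for all }M,M'\in\Reach .
\end{equation}

\emph{States.}
Represent each reachable class by its lexicographically least member in
$\Reach$. By (P1)--(P3), the set $U$ of representatives is
Presburger-definable, and we decompose it as in (P3). The map $\Phi$ is
injective on $U$.

Suppose that a component with base $b$ has two periods $v,v'$. For
$i\in\N$, the sequences $(\Phi(b+iv+nv'))_{n\in\N}$ are pairwise disjoint
$K$-rays, with $K=\kappa|v'|_1$. By~(\ref{eq:lip}) any two of them stay at
a bounded distance, so they have the same limit. This contradicts
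Prop.~\ref{prop:rays}.

Hence $U$ is a disjoint union of a finite set and finitely many
progressions $\rho_i(n)=b_i+nv_i$. Each sequence
$(\Phi(\rho_i(n)))_{n\in\N}$ is a ray.

\emph{Transitions.}
All in-degrees and out-degrees in the reachable quotient are at most $D$.
So only finitely many transitions involve the finite part of $U$.

For each $i$, $j$ and $a$, the set of pairs $(n,n')$ with
$[\rho_i(n)]\trans{a}[\rho_j(n')]$ is Presburger-definable. Each of its
rows and columns has at most $D$ elements. In its decomposition by (P3),
no component can thus have two periods, or a period with a zero
coordinate. The set is therefore a finite union of points and of sets
\[
(n_0,n'_0)+\N\cdot(k,l)\qquad\text{with }k,l\geq 1 .
\]
We call such a set a \emph{link} from $\rho_i$ to $\rho_j$, of
\emph{ratio} $l/k$. We also allow a link to be traversed backwards, with
the inverse ratio. By~(\ref{eq:lip}), a link of ratio $\lambda$ from
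$\rho_i$ to $\rho_j$ implies that
$\dist\big(\Phi(\rho_i(n)),\Phi(\rho_j(\lfloor\lambda n\rfloor))\big)$ is
bounded over all $n\in\N$.

\emph{Ratios.}
We claim that the product $\lambda$ of the ratios along any closed walk of
links is $1$. Otherwise we can assume $\lambda>1$, by reversing the walk if
necessary. Let the walk start in $\rho_i$, and put
$f(n)=\lfloor\lambda n\rfloor$. Rounding errors along the walk are
bounded, so there is $K$ with
\[
\dist\big(\Phi(\rho_i(n)),\Phi(\rho_i(f(n)))\big)\leq K
\qquad\text{for all }n\in\N .
\]
The map $f$ is injective, satisfies $f(n)>n$ for large $n$, and omits
infinitely many values. The $f$-orbits of the large omitted values are
increasing and pairwise disjoint. Their images under $\Phi\circ\rho_i$ are
thus pairwise disjoint $K$-rays. They are subsequences of one ray, so they
have the same limit. This again contradicts Prop.~\ref{prop:rays}.

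\emph{Rescaling.}
By the claim there are positive rationals $w_i$ such that each link from
$\rho_i$ to $\rho_j$ has ratio $w_j/w_i$. Multiplying them by a common
factor, we can assume that they are integers, and that $(w_i,w_j)$ is an
integer multiple of the period $(k,l)$ of each such link.

Give $\rho_i(w_in+e)$, where $0\leq e<w_i$, the name $((i,e),n)$. Give
each element of the finite part of $U$ a name $(r,0)$ with a fresh $r$.
Each link splits into finitely many sets with period $(w_i,w_j)$. In the
new names, these are families of the form allowed in a counter system. The
remaining transitions are finitely many single ones. The name of $[M]$ is
Presburger-definable from $M$, by (P1)--(P3).
\qed
\end{proof}

\subsubsection*{Proof of Theorem~\ref{th:bpp}.}
It remains to semidecide $M_0\sim\alpha_0$. We enumerate all triples
consisting of a counter system, its state $o_0$, and a Presburger-definable
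relation $\mathcal{B}$ between markings and states of the counter system.
We accept if $o_0\simeq\alpha'_0$, $(M_0,o_0)\in\mathcal{B}$, and each
$(M,o)\in\mathcal{B}$ satisfies the following.
\begin{enumerate}
\item If $M\trans{a}M'$, then either $a=\tau$ and $(M',o)\in\mathcal{B}$,
or $o\trans{a}o'$ for some $o'$ with $(M',o')\in\mathcal{B}$.
\item If $o\trans{a}o'$, then $M\Rightarrow M_1\trans{a}M_2$ for some
$M_1,M_2$ with $(M_1,o)\in\mathcal{B}$ and $(M_2,o')\in\mathcal{B}$.
\end{enumerate}
The test $o_0\simeq\alpha'_0$ is decidable by~\cite{Sen}. By (P2), the
other conditions form a Presburger sentence, so they are decidable as
well.

If we accept, then $\mathcal{B}\cup\mathcal{B}^{-1}$ is a branching
bisimulation, and $M_0\sim o_0\simeq\alpha'_0\sim\alpha_0$.

Conversely, let $M_0\sim\alpha_0$. Take the counter system from
Lemma~\ref{lem:counter}, let $\mathcal{B}$ be the graph of the map given
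there, and let $o_0$ be the image of $M_0$. Then $o_0\simeq\alpha'_0$ by
(Q2) and Prop.~\ref{prop:bpaquot}. Condition~1 holds by the definition of
the quotient. Condition~2 follows from (Q1), applied to the markings
reachable from $M$ by inert transitions. So this triple is accepted.

Running the two semidecision procedures in parallel decides whether
$M_0\sim\alpha_0$.
\qed

\begin{thebibliography}{99}

\bibitem{CKK}
\v{C}ern\'a, I., K\v{r}et\'insk\'y, M., Ku\v{c}era, A.:
Comparing expressibility of normed BPA and normed BPP processes.
Acta Informatica 36(3) (1999)

\bibitem{CHM}
Christensen, S., Hirshfeld, Y., Moller, F.:
Bisimulation equivalence is decidable for basic parallel processes.
In: CONCUR 1993

\bibitem{CHS}
Christensen, S., H\"uttel, H., Stirling, C.:
Bisimulation equivalence is decidable for all context-free processes.
Inf. Comput. 121(2) (1995)

\bibitem{CHL}
Czerwi\'nski, W., Hofman, P., Lasota, S.:
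Decidability of branching bisimulation on normed commutative context-free
processes. Theory Comput. Syst. 55(1) (2014)

\bibitem{CJ}
Czerwi\'nski, W., Jan\v{c}ar, P.:
Branching bisimilarity of normed BPA processes is in NEXPTIME.
In: LICS 2015. arXiv:1407.0645

\bibitem{CLLLM}
Czerwi\'nski, W., Lasota, S., Lazi\'c, R., Leroux, J., Mazowiecki, F.:
The reachability problem for Petri nets is not elementary.
J. ACM 68(1) (2021)

\bibitem{CO}
Czerwi\'nski, W., Orlikowski, {\L}.:
Lower bounds for the reachability problem in fixed dimensional VASSes.
In: LICS 2022

\bibitem{ES}
Eilenberg, S., Sch\"utzenberger, M.P.:
Rational sets in commutative monoids. J. Algebra 13(2) (1969)

\bibitem{Esp}
Esparza, J.:
Petri nets, commutative context-free grammars, and basic parallel
processes. Fundam. Inform. 31(1) (1997)

\bibitem{Fu}
Fu, Y.:
Checking equality and regularity for normed BPA with silent moves.
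In: ICALP 2013

\bibitem{GS}
Ginsburg, S., Spanier, E.H.:
Semigroups, Presburger formulas, and languages.
Pacific J. Math. 16(2) (1966)

\bibitem{GW}
van Glabbeek, R.J., Weijland, W.P.:
Branching time and abstraction in bisimulation semantics.
J. ACM 43(3) (1996)

\bibitem{Hack}
Hack, M.:
The equality problem for vector addition systems is undecidable.
Theor. Comput. Sci. 2(1) (1976)

\bibitem{HH}
He, C., Huang, M.:
Branching bisimilarity on normed BPA is EXPTIME-complete.
In: LICS 2015

\bibitem{HY}
Huang, M., Yin, Q.:
Two lower bounds for BPA. In: CONCUR 2017

\bibitem{Jan95}
Jan\v{c}ar, P.:
Undecidability of bisimilarity for Petri nets and some related problems.
Theor. Comput. Sci. 148(2) (1995)

\bibitem{Jan17}
Jan\v{c}ar, P.:
Branching bisimilarity of normed BPA processes as a rational monoid.
Log. Methods Comput. Sci. 13(4) (2017)

\bibitem{JEM}
Jan\v{c}ar, P., Esparza, J., Moller, F.:
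Petri nets and regular processes.
J. Comput. Syst. Sci. 59(3) (1999)

\bibitem{JKS}
Jan\v{c}ar, P., Kot, M., Sawa, Z.:
Complexity of deciding bisimilarity between normed BPA and normed BPP.
Inf. Comput. 208(10) (2010)

\bibitem{JKM}
Jan\v{c}ar, P., Ku\v{c}era, A., Moller, F.:
Deciding bisimilarity between BPA and BPP processes.
In: CONCUR 2003

\bibitem{Sen}
S\'enizergues, G.:
The bisimulation problem for equational graphs of finite out-degree.
SIAM J. Comput. 34(5) (2005)

\bibitem{Srba}
Srba, J.:
Roadmap of infinite results.
In: Current Trends in Theoretical Computer Science, vol.~2.
World Scientific (2004)

\bibitem{YFHHT}
Yin, Q., Fu, Y., He, C., Huang, M., Tao, X.:
Branching bisimilarity checking for PRS. In: ICALP 2014

\end{thebibliography}

\end{document}
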